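\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sph}{{\mathbb S^{n-1}}}
\newcommand{\cm}{\mathcal M}
\newcommand{\ld}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{\bf\Large A Pointwise Proof of Brezis--Van Schaftingen--Yung Formulae
in Ball Banach Function Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 26D10, 42B25.
\endgraf {\it Key words and phrases.} Sobolev semi-norm, difference quotient,
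ball Banach function space, Fefferman--Stein inequality, stopping radius.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $p\in[1,\infty)$ and $q\in(0,\infty)$ satisfy $n(\frac1p-\frac1q)<1$.
Let $X$ and $X^{1/p}$ be ball Banach function spaces on $\rn$, with the
Hardy--Littlewood maximal operator bounded on $(X^{1/p})'$. This article gives
a short, self-contained proof of the formula
$$\sup_{\ld\in(0,\infty)}\ld\left\|\left|\left\{y\in\rn:\ |f(\cdot)-f(y)|>
\ld|\cdot-y|^{\frac nq+1}\right\}\right|^{\frac1q}\right\|_X
\sim\|\,|\nabla f|\,\|_X$$
of Dai, Lin, Yang, Yuan, and Zhang, and of the accompanying limit as
$\ld\to\infty$. The upper estimate comes from one pointwise bound by an average
of $|\nabla f|^p$ whose radius is a Lipschitz function of the variable of
integration. All admissible $p$ and $q$, including $p=1$, are treated at once.
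No covering lemma, dyadic system, extrapolation, or density theorem for Sobolev
spaces is used.}
\end{minipage}
\end{center}

\section{Introduction}

For $\alpha\in(0,1)$ and $p\in[1,\infty)$, the Gagliardo semi-norm of a function
$f$ on $\rn$ is the norm of $|f(x)-f(y)|/|x-y|^{\frac np+\alpha}$ in
$L^p(\rn\times\rn)$. When $\alpha=1$, this norm is finite only for constant
functions (see \cite{B02}). Bourgain et al.\ \cite{BBM} recovered
$\|\,|\nabla f|\,\|_{L^p(\rn)}$ through a renormalized limit as $\alpha\to1$.
Brezis et al.\ \cite{BVY,BSVY} showed that one may instead keep $\alpha=1$ and
pass to the weak $L^p$ quasi-norm. To state their result and its extension, let
$q,\ld\in(0,\infty)$ and
$$N_\ld f(x):=\ld\left|\left\{y\in\rn:\ |f(x)-f(y)|>\ld|x-y|^{\frac nq+1}
\right\}\right|^{\frac1q},\qquad x\in\rn.$$
Their formula is the case $q=p$ and $X=L^p(\rn)$ of
\begin{equation}\label{formula}
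\sup_{\ld\in(0,\infty)}\|N_\ld f\|_X\sim\|\,|\nabla f|\,\|_X.
\end{equation}
Dai et al.\ \cite[Theorem 4.4]{D} proved \eqref{formula}, and identified
$\lim_{\ld\to\infty}\|N_\ld f\|_X$, under the following assumptions:
\begin{equation}\label{range}
p\in[1,\infty),\qquad q\in(0,\infty),\qquad n\left(\frac1p-\frac1q\right)<1,
\end{equation}
both $X$ and $X^{1/p}$ are ball Banach function spaces, and the Hardy--Littlewood
maximal operator $\cm$ is bounded on the associate space $(X^{1/p})'$. Their
theorem covers $C^2$ functions with compactly supported gradient and, if $X$ has
an absolutely continuous norm, all $f$ with $|\nabla f|\in X$.

The difficult part of \eqref{formula} is the upper estimate, especially when
$p=1$. The proof in \cite{BVY} rests on the Vitali covering lemma on lines and
the method of rotations. In \cite{D}, the level set is split into countably many
pieces, and each piece is covered by maximal cubes from adjacent dyadic systems.
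The resulting $A_1$-weighted estimates require separate arguments for $q\le p$ and
$q\ge p$, and the Rubio de Francia algorithm is used twice. The limit formula
relies in addition on a Poincar\'e inequality and a density theorem for the
Sobolev space built on $X$. More general formulae were later obtained in
\cite{ZYY,HLYYZ} and, by means of a weighted Cohen--Dahmen--Daubechies--DeVore
inequality, in \cite{LYYZZ}. For metric measure spaces and lifted maximal
operators, see \cite{Dmetric,HYYZ,GYYZ} and their references.

The work closest to ours is that of P\'erez et al.\ \cite{PSSY} on two-weight
inequalities. For $q=p$ and $f\in C^1(\rn)$, Theorem \ref{thm-FS} below is
contained in \cite[Corollary 1.3]{PSSY}. Their proof combines a Riesz potential
bound for $|f(x)-f(y)|$ with weak-type estimates for a sequence of averaging
operators, which are obtained by Vitali selections. It concerns measures on pairs
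$(x,y)$, rather than the mixed norms that occur when $q\ne p$.

The aim of this article is to prove the theorem of Dai et al.\ in full (see
Theorem \ref{thm-main} below) by a simpler method. We start from essentially the
same classical potential bound as \cite{PSSY}, but then argue at a single point
$x$. For a Lipschitz function $f$ and any $\ld\in(0,\infty)$, we write down a
function $\rho:\ \rn\to[0,\infty)$ such that
\begin{equation}\label{idea}
[N_\ld f(x)]^p\le C\int_\rn k_{\rho(z)}(x-z)|\nabla f(z)|^p\,dz,
\end{equation}
where $k_r:=r^{-n}k(\cdot/r)$ and $k$ is a fixed integrable, radially decreasing
kernel. The radius depends on $z$ and not on $x$. Hence \eqref{idea} can be
integrated in $x$ by the Tonelli theorem, even when $p=1$, and this gives the
following inequality.

\begin{theorem}\label{thm-FS}
Assume \eqref{range}. There is a constant $C$, depending only on $n$, $p$, and
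$q$, such that, for any $f\in W^{1,1}_\loc(\rn)$, any nonnegative
$w\in L^1_\loc(\rn)$, and any $\ld\in(0,\infty)$,
$$\int_\rn[N_\ld f(x)]^pw(x)\,dx\le C\int_\rn|\nabla f(x)|^p\cm w(x)\,dx.$$
\end{theorem}

The upper estimate in \eqref{formula} follows by duality. We actually prove the
weighted bound for an arbitrary nonnegative function in place of $|\nabla f|$.
Consequently, in the limit formula, $\nabla f$ may be approximated by continuous
vector fields that need not be gradients, and no density theorem for Sobolev
spaces is required. The lower estimate is a consequence of the Fatou lemma.

Several ingredients have earlier sources. Balls on which the average of
$|\nabla f|$ exceeds a power of the radius are the basic objects of
\cite{BVY,D,PSSY}. Our $\rho$ is a Lipschitz envelope of the corresponding
stopping radius, in the spirit of the critical radius of Shen \cite{Shen}. The
right-hand side of \eqref{idea} resembles a Marcinkiewicz integral, and we
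integrate it in the classical way (see \cite[Chapter I]{Stein} and \cite{FS}).
A pointwise lower limit was combined with the Fatou lemma by Brezis and Nguyen
\cite{BN} for the Bourgain--Brezis--Mironescu functional. The splitting of the
level set in Subsection \ref{s-limit} is as in \cite{D}. What we regard as new is
the estimate \eqref{idea} and the proof built on it. No result of the above
articles is used in the proofs.

Section \ref{s-weighted} contains the pointwise estimate and the proof of
Theorem \ref{thm-FS}. The main theorem is stated and proved in Section
\ref{s-ball}. In Section \ref{s-app}, we deduce the weighted and the endpoint
theorems of \cite{D} and discuss Morrey spaces.

We close with some notation. Functions are real-valued unless they are called
vector fields, and $a:=n/q$ throughout. We write $|E|$ for the Lebesgue measure of
$E$, $\one_E$ for its characteristic function, and $\sigma$ for the surface
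measure on $\sph$. For $g\in L^1_\loc(\rn)$, let
$$A_tg(x):=\frac1{|B(x,t)|}\int_{B(x,t)}|g(z)|\,dz,\qquad
\cm g(x):=\sup_{B(\zeta,t)\ni x}A_tg(\zeta).$$
Unless stated otherwise, $U\ls V$ means $U\le CV$ with $C$ depending only on $n$,
$p$, and $q$, and $U\sim V$ means $U\ls V\ls U$.

\section{Pointwise and Weighted Estimates}\label{s-weighted}

This section proves \eqref{idea} and Theorem \ref{thm-FS}. We begin with the
objects involved. For a nonnegative measurable function $\Phi$ of
$(x,y)\in\rn\times\rn$ with $x\ne y$, let
$$L_\ld(\Phi)(x):=\ld\left|\left\{y\in\rn\setminus\{x\}:\
\Phi(x,y)>\ld|x-y|^a\right\}\right|^{\frac1q}.$$
Then $L_\ld(\Phi)$ increases with $\Phi$, and
$L_\ld(c\Phi)=cL_{\ld/c}(\Phi)$ for any $c\in(0,\infty)$. Also,
$N_\ld f=L_\ld(Qf)$, where $Qf(x,y):=|f(x)-f(y)|/|x-y|$. For
$g\in L^1_\loc(\rn)$, let
$$Dg(x,y):=\frac1{|x-y|}\int_0^{|x-y|}[A_tg(x)+A_tg(y)]\,dt.$$

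By \eqref{range}, we can fix $s$ and $\ve$, depending only on $n$, $p$, and $q$,
such that
\begin{equation}\label{param}
s>\max\{p,q\},\qquad0<\ve<\frac1{2p},\qquad
\ve+n\left(\frac1p-\frac1s\right)<1.
\end{equation}
For $r\in[0,\infty)$ and $h\in\rn\setminus\{\mathbf0\}$, let
$$k_r(h):=\frac{r^{\ve p}}{|h|^{n-\ve p}(r+|h|)^{2\ve p}}.$$
Thus, $k:=k_1$ is integrable and radially decreasing, $k_r=r^{-n}k(\cdot/r)$ for
$r>0$, and $k_0=0$. The next theorem is the core of the article.

\begin{theorem}\label{thm-point}
Assume \eqref{range}. Let $\ld\in(0,\infty)$ and let $g\in L^1_\loc(\rn)$ be
nonnegative.
\begin{itemize}
\item[{\rm(i)}] If $g$ is bounded, then there is a Lipschitz function
$\rho:\ \rn\to[0,\infty)$ such that, for any $x\in\rn$,
$$[L_\ld(Dg)(x)]^p\ls\int_\rn k_{\rho(z)}(x-z)[g(z)]^p\,dz.$$
\item[{\rm(ii)}] For any nonnegative $w\in L^1_\loc(\rn)$,
$$\int_\rn[L_\ld(Dg)(x)]^pw(x)\,dx\ls\int_\rn[g(z)]^p\cm w(z)\,dz.$$
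\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-point}}

\begin{proof}[Proof of Theorem \ref{thm-point}]
We first prove (i). Replacing $g$ by $3g/\ld$, we may assume that $\ld=3$.

\emph{Step 1) The radius.} Call a ball $B(\zeta,r)$ \emph{heavy} if
$A_rg(\zeta)>r^a$, and define
$$\rho(z):=\sup\left\{(2r-|z-\zeta|)_+:\ B(\zeta,r)\text{ is heavy}\right\},
\qquad F:=\rho^\ve g,$$
where $\sup\emptyset:=0$. Since $g$ is bounded, heavy balls have bounded radii.
Hence $\rho$ is finite and $1$-Lipschitz. Moreover, $\rho\ge r$ on any heavy ball
$B(\zeta,r)$, so that
\begin{equation}\label{heavy}
r^a<A_rg(\zeta)\le r^{-\ve}A_rF(\zeta)\quad\text{if }B(\zeta,r)\text{ is heavy}.
\end{equation}
It follows that $A_tg(y)\le t^a+t^{-\ve}A_tF(y)$ for every ball $B(y,t)$, heavy or
not. Integrating in $t$, we obtain, whenever $0<|x-y|<d$,
\begin{equation}\label{split}
Dg(x,y)\le2|x-y|^a+\frac{J_d(x)+J_d(y)}{|x-y|},\quad\text{where }
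J_d(y):=\int_0^dt^{-\ve}A_tF(y)\,dt.
\end{equation}

\emph{Step 2) Averages around a fixed point.} Fix $x\in\rn$ and define $H\ge0$ by
$$H^p:=\int_\rn k_{\rho(z)}(x-z)[g(z)]^p\,dz
=\int_\rn\frac{[F(z)]^p\,dz}{|x-z|^{n-\ve p}[\rho(z)+|x-z|]^{2\ve p}}.$$
We may assume that $H<\infty$. If $z\in B(x,t)$, then
$\rho(z)+|x-z|\le\rho(x)+2t$. Restricting the last integral to $B(x,t)$ therefore
gives, for any $t\in(0,\infty)$,
\begin{equation}\label{avg}
A_tF(x)\le[A_t(F^p)(x)]^{\frac1p}\ls t^{-\ve}[\rho(x)+t]^{2\ve}H.
\end{equation}
We claim that, for some $C_0=C_0(n,p,q)$,
\begin{equation}\label{radius}
[\rho(x)]^a\le C_0H.
\end{equation}
Indeed, if $\rho(x)>0$, choose a heavy ball $B(\zeta,r)$ with
$2r-|x-\zeta|>\rho(x)/2$. Then $\rho(x)<4r$ and $B(\zeta,r)\subset B(x,3r)$. By
\eqref{heavy} and \eqref{avg}, we have $r^a\le3^nr^{-\ve}A_{3r}F(x)\ls H$, and
\eqref{radius} follows.

\emph{Step 3) The level set.} Let $E:=\{y\ne x:\ Dg(x,y)>3|x-y|^a\}$ and
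$d>\rho(x)$. From \eqref{avg} and $2\ve<1$, we get
$$J_d(x)\ls d^{2\ve}H\int_0^dt^{-2\ve}\,dt\ls dH.$$
For $t\in(0,d)$, the Young convolution inequality and \eqref{avg} give
$$\|A_tF\|_{L^s(B(x,d))}\ls t^{\frac ns-\frac np}\|F\|_{L^p(B(x,2d))}
\ls t^{\frac ns-\frac np}d^{\frac np+\ve}H.$$
Hence, by the Minkowski inequality and \eqref{param},
$$\|J_d\|_{L^s(B(x,d))}\ls d^{\frac np+\ve}H\int_0^dt^{-\ve+\frac ns-\frac np}\,dt
\ls d^{1+\frac ns}H.$$
If $y\in E$ and $d/2\le|x-y|<d$, then $J_d(x)+J_d(y)>(d/2)^{1+a}$ by
\eqref{split}. The Chebyshev inequality now yields
$$|\{y\in E:\ d/2\le|x-y|<d\}|\ls d^{-(1+a)s}\left(d^{1+\frac ns}H\right)^s
=d^{n-as}H^s.$$
Take any $R>(C_0H)^{1/a}$, so that $R>\rho(x)$ by \eqref{radius}. Since
$as=ns/q>n$, we can sum the last estimate over $d=2R,4R,8R,\ldots$ to find that
$$|E|\ls R^n+R^{n-as}H^s\ls R^n.$$
Letting $R\downarrow(C_0H)^{1/a}$, we conclude that $|E|\ls H^{n/a}=H^q$. This
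is (i).

To prove (ii), recall that $k_r*w\le\|k\|_{L^1(\rn)}\cm w$ for any $r\ge0$,
because $k$ is a superposition of characteristic functions of balls centered at
the origin. For bounded $g$, (i) and the Tonelli theorem give
$$\int_\rn[L_\ld(Dg)(x)]^pw(x)\,dx\ls\int_\rn[g(z)]^p\,(k_{\rho(z)}*w)(z)\,dz
\ls\int_\rn[g(z)]^p\cm w(z)\,dz.$$
For general $g$, apply this to $g_j:=\min\{g,j\}$. As $j\to\infty$, we have
$Dg_j\uparrow Dg$ and hence $L_\ld(Dg_j)\uparrow L_\ld(Dg)$. Thus, (ii) follows by
monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm-FS}}

To pass from $g$ to $f$, we use a form of the classical potential estimate
(compare \cite[Lemma 7.16]{GT}). Let $c_n:=1+4^{n+1}$.

\begin{lemma}\label{lem-pot}
Let $f\in W^{1,1}_\loc(\rn)$ and let $x\ne y$ be Lebesgue points of $f$. Then, for
any $v\in\rn$,
$$|f(y)-f(x)-v\cdot(y-x)|\le c_n|x-y|\,D(|\nabla f-v|)(x,y).$$
\end{lemma}

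\begin{proof}
Subtracting a linear function from $f$, we may assume that $v=\mathbf0$. Let
$g:=|\nabla f|$ and $r:=|x-y|$, and let $u(z,t)$ be the mean value of $f$ on
$B(z,t)$, that is, the mean value of $f(z+th)$ over $|h|<1$. Then $u$ is $C^1$ on
$\rn\times(0,\infty)$, and both $|\partial_tu(z,t)|$ and $|\nabla_zu(z,t)|$ are at
most $A_tg(z)$. Integrating $\partial_tu$, we get
$$|f(x)-u(x,r/4)|+|f(y)-u(y,r/4)|\le rDg(x,y).$$
If $z$ lies on the segment $[x,y]$ and $t\in(3r/4,r)$, then $B(z,r/4)$ is contained
in $B(x,t)$ or in $B(y,t)$. Hence $A_{r/4}g(z)\le4^n[A_tg(x)+A_tg(y)]$, and
averaging over these $t$ gives $A_{r/4}g(z)\le4^{n+1}Dg(x,y)$. Integrating
$\nabla_zu$ along $[x,y]$, we obtain $|u(x,r/4)-u(y,r/4)|\le4^{n+1}rDg(x,y)$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-FS}]
Lemma \ref{lem-pot} with $v=\mathbf0$ shows that
\begin{equation}\label{f-to-g}
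N_\ld f\le c_nL_{\ld/c_n}(D|\nabla f|)\quad\text{almost everywhere}.
\end{equation}
It remains to apply Theorem \ref{thm-point}(ii). In the same way, Theorem
\ref{thm-point}(i) gives \eqref{idea}.
\end{proof}

\section{Estimates in Ball Banach Function Spaces}\label{s-ball}

We now turn to the main theorem. The spaces in its statement were introduced by
Sawano et al.\ \cite{SHYY}.

\begin{definition}\label{def-X}
A Banach space $X$ of measurable functions on $\rn$, with $\|f\|_X:=\infty$ for
$f\notin X$, is a \emph{ball Banach function space} if
\begin{itemize}
\item[(i)] $|g|\le|f|$ almost everywhere implies $\|g\|_X\le\|f\|_X$;
\item[(ii)] $0\le f_j\uparrow f$ almost everywhere implies
$\|f_j\|_X\uparrow\|f\|_X$;
\item[(iii)] for any ball $B$, $\one_B\in X$ and there is a constant $C_B$ such
that $\int_B|f|\le C_B\|f\|_X$ for all $f\in X$.
\end{itemize}
Its norm is \emph{absolutely continuous} if $\|f\one_{E_j}\|_X\to0$ whenever
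$f\in X$ and $\one_{E_j}\to0$ almost everywhere. For $r\in(0,\infty)$, the
\emph{convexification} $X^r$ and the \emph{associate space} $X'$ are given by
$$\|f\|_{X^r}:=\|\,|f|^r\|_X^{\frac1r}\quad\text{and}\quad
\|w\|_{X'}:=\sup_{\|f\|_X\le1}\int_\rn|fw|.$$
Finally, $\dot W^{1,X}(\rn)$ consists of the distributions $f$ with
$|\nabla f|\in X$.
\end{definition}

We use two textbook facts. First, a distribution with locally integrable gradient
belongs to $W^{1,1}_\loc(\rn)$ (see \cite[Section 1.1.2]{Maz}); hence
$\dot W^{1,X}(\rn)\subset W^{1,1}_\loc(\rn)$. Second, by the Lorentz--Luxemburg
theorem (see \cite[Section 71]{Z}), for any ball Banach function space $Y$ and any
measurable $h$,
\begin{equation}\label{LL}
\|h\|_Y=\sup_{\|w\|_{Y'}\le1}\int_\rn|hw|.
\end{equation}
For a unit vector $e$, whose choice is immaterial, let
$$\kappa:=\left[\frac1n\int_\sph|e\cdot\xi|^q\,d\sigma(\xi)\right]^{\frac1q}.$$

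\begin{theorem}\label{thm-main}
Assume \eqref{range}. Let $X$ and $Y:=X^{1/p}$ be ball Banach function spaces, let
$\cm$ be bounded on $Y'$, and let $f\in\dot W^{1,X}(\rn)$.
\begin{itemize}
\item[{\rm(i)}] With a constant $C$ depending only on $n$, $p$, and $q$,
$$\kappa\|\,|\nabla f|\,\|_X\le\sup_{\ld\in(0,\infty)}\|N_\ld f\|_X
\le C\|\cm\|_{Y'\to Y'}^{\frac1p}\|\,|\nabla f|\,\|_X.$$
\item[{\rm(ii)}] If $\nabla f$ is continuous with compact support, or if $X$ has an
absolutely continuous norm, then
$$\lim_{\ld\to\infty}\|N_\ld f\|_X=\kappa\|\,|\nabla f|\,\|_X.$$
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} contains both parts of \cite[Theorem 4.4]{D}, where
$\kappa^q$ is written as $K(q,n)/n$. Note that (i) needs neither smoothness of $f$
nor absolute continuity of the norm.
\end{remark}

\subsection{Proof of Theorem \ref{thm-main}: Upper Estimate}

Let $0\le g\in X$ and $\ld\in(0,\infty)$. Since $\|h\|_X^p=\|\,|h|^p\|_Y$, it
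follows from \eqref{LL} and Theorem \ref{thm-point}(ii) that
\begin{equation}\label{upper}
\|L_\ld(Dg)\|_X^p\ls\sup_{\|w\|_{Y'}\le1}\int_\rn g^p\cm w
\le\|\cm\|_{Y'\to Y'}\|g\|_X^p.
\end{equation}
Together with \eqref{f-to-g}, this proves the upper estimate in (i). \qed

\subsection{Proof of Theorem \ref{thm-main}: Lower Estimate}

By polar coordinates, for any measurable $\psi:\ \sph\to[0,\infty)$ and any
$\ld\in(0,\infty)$,
\begin{equation}\label{polar}
\ld^q\left|\left\{h\in\rn\setminus\{\mathbf0\}:\ \psi(h/|h|)>\ld|h|^a\right\}\right|
=\frac1n\int_\sph[\psi(\xi)]^q\,d\sigma(\xi).
\end{equation}
The lower estimate in (i) is contained in the next proposition, which involves no
assumption on $\cm$.

\begin{proposition}\label{prop-lower}
Let $q\in(0,\infty)$, $f\in W^{1,1}_\loc(\rn)$, and $X$ be a ball Banach function
space. Then
$$\liminf_{\ld\to\infty}\|N_\ld f\|_X\ge\kappa\|\,|\nabla f|\,\|_X.$$
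\end{proposition}

\begin{proof}
Let $x$ be a Lebesgue point of both $f$ and $\nabla f$, and let $v:=\nabla f(x)$
and $g:=|\nabla f-v|$. By Lemma \ref{lem-pot}, the mean value of
$|f(y)-f(x)-v\cdot(y-x)|$ over $y\in B(x,r)$ is at most
$$c_n\int_0^r[A_tg(x)+2^nA_{2r}g(x)]\,dt=o(r)\quad\text{as }r\to0.$$
In other words, $f_\delta(h):=[f(x+\delta h)-f(x)]/\delta$ tends to $v\cdot h$ in
$L^1_\loc(\rn)$ as $\delta\to0$. With $\delta:=\ld^{-1/a}$, the substitution
$y=x+\delta h$ gives
$$[N_\ld f(x)]^q=\left|\left\{h\in\rn:\ |f_\delta(h)|>|h|^{1+a}\right\}\right|.$$
Every sequence $\delta_j\to0$ has a subsequence along which $f_{\delta_j}$
converges almost everywhere. Thus, by the Fatou lemma and \eqref{polar},
$$\liminf_{\ld\to\infty}[N_\ld f(x)]^q\ge
\left|\left\{h\in\rn:\ |v\cdot h|>|h|^{1+a}\right\}\right|=\kappa^q|\nabla f(x)|^q.$$
By (i) and (ii) of Definition \ref{def-X}, we have
$\|\liminf_jh_j\|_X\le\liminf_j\|h_j\|_X$ for nonnegative functions $h_j$. Applying
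this to $h_j:=N_{\ld_j}f$, for an arbitrary sequence $\ld_j\to\infty$, finishes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}: Limit Formula}\label{s-limit}

Under either assumption of (ii), $\nabla f$ is a limit in $X$ of continuous,
compactly supported vector fields. This is trivial in the first case. In the
second, absolute continuity shows that
$W_R:=\nabla f\,\one_{\{|\nabla f|\le R\}\cap B(\mathbf0,R)}$ tends to $\nabla f$ in
$X$ as $R\to\infty$. By the Lusin theorem, there are continuous fields $V_j$,
supported in $B(\mathbf0,R+1)$ and bounded by $R$, that agree with $W_R$ outside
sets $E_j$ with $|E_j|<2^{-j}$. Then $\one_{E_j}\to0$ almost everywhere, and hence
$\|\,|V_j-W_R|\,\|_X\le2R\|\one_{B(\mathbf0,R+1)}\one_{E_j}\|_X\to0$.

Now let $V$ be any continuous, compactly supported vector field, and let
$g:=|\nabla f-V|$. Apply Lemma \ref{lem-pot} with $v:=V(x)$, and use
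$|\nabla f-v|\le g+|V-V(x)|$. This gives $Qf\le\Psi+c_nDg$ at pairs of Lebesgue
points of $f$, where
$$\Psi(x,y):=\left|V(x)\cdot\frac{y-x}{|y-x|}\right|
+2c_n\sup_{z\in B(x,2|x-y|)}|V(z)-V(x)|.$$
Let $\eta\in(0,1)$. If $Qf(x,y)>\ld|x-y|^a$, then either
$\Psi(x,y)>(1-\eta)\ld|x-y|^a$ or $c_nDg(x,y)>\eta\ld|x-y|^a$. Using the elementary
inequality $(b_1^q+b_2^q)^{1/q}\le(1+\eta)b_1+C_{(\eta,q)}b_2$ for $b_1,b_2\ge0$, we
deduce that, almost everywhere,
\begin{equation}\label{two}
N_\ld f\le\frac{1+\eta}{1-\eta}L_{(1-\eta)\ld}(\Psi)
+\frac{c_nC_{(\eta,q)}}{\eta}L_{\eta\ld/c_n}(Dg).
\end{equation}

To estimate the first term, let $B_0$ be a ball containing the $1$-neighborhood of
the support of $V$. Since $\Psi$ is bounded, the condition $\Psi(x,y)>\ld|x-y|^a$
forces $|x-y|\le C_V\ld^{-1/a}$, with $C_V$ independent of $x$, $y$, and $\ld$. For
such pairs and large $\ld$, the uniform continuity of $V$ bounds the second term of
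$\Psi$ by $\tau_\ld\one_{B_0}(x)$, where $\tau_\ld\to0$ as $\ld\to\infty$. By
\eqref{polar},
$$L_\ld(\Psi)(x)\le\one_{B_0}(x)\left\{\frac1n\int_\sph
[|V(x)\cdot\xi|+\tau_\ld]^q\,d\sigma(\xi)\right\}^{\frac1q}
\le\kappa|V(x)|+o(1)\one_{B_0}(x),$$
where $o(1)$ is uniform in $x$ because $V$ is bounded. Inserting this and
\eqref{upper} into \eqref{two}, we obtain
$$\limsup_{\ld\to\infty}\|N_\ld f\|_X\le\frac{1+\eta}{1-\eta}\,\kappa\|\,|V|\,\|_X
+C\|\,|\nabla f-V|\,\|_X,$$
where $C$ may depend on $\eta$ and $X$ but not on $V$. Let first $V\to\nabla f$ in
$X$ and then $\eta\to0$. In view of Proposition \ref{prop-lower}, this proves (ii)
and completes the proof of Theorem \ref{thm-main}. \qed

\section{Applications}\label{s-app}

Here we derive the other two principal results of \cite{D}, and then illustrate
Theorem \ref{thm-FS} on Morrey spaces.

\subsection{Weighted Lebesgue Spaces}

Recall that a weight $\omega\in A_1(\rn)$ satisfies
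$\cm\omega\ls[\omega]_{A_1(\rn)}\omega$ almost everywhere. The following corollary
contains \cite[Theorems 1.1 and 3.5]{D}, with a constant that is linear in
$[\omega]_{A_1(\rn)}$.

\begin{corollary}
Assume \eqref{range}. Let $\omega\in A_1(\rn)$ and
$|\nabla f|\in L^p_\omega(\rn)$. Then
$$\kappa^p\int_\rn|\nabla f|^p\omega=\lim_{\ld\to\infty}\int_\rn(N_\ld f)^p\omega
\le\sup_{\ld\in(0,\infty)}\int_\rn(N_\ld f)^p\omega
\ls[\omega]_{A_1(\rn)}\int_\rn|\nabla f|^p\omega.$$
\end{corollary}

\begin{proof}
Since $\omega$ is locally integrable and $1/\omega$ is locally essentially bounded,
$X:=L^p_\omega(\rn)$ and $Y:=L^1_\omega(\rn)$ are ball Banach function spaces. The
norm of $X$ is absolutely continuous by dominated convergence. Moreover,
$\|w\|_{Y'}=\|w/\omega\|_{L^\infty(\rn)}$, so that
$\cm w\le\|w\|_{Y'}\cm\omega$ and $\|\cm\|_{Y'\to Y'}\ls[\omega]_{A_1(\rn)}$. Now
apply Theorem \ref{thm-main}.
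\end{proof}

\subsection{The Endpoint Case}

In \cite[Theorem 4.8]{D}, the case $p=1$ is also treated under a hypothesis on the
convexifications of $X$. That hypothesis implies the one in Theorem
\ref{thm-main}, so the result is a special case.

\begin{corollary}
Let $X$ be a ball Banach function space and let $q\in(0,\infty)$ satisfy
$n(1-\frac1q)<1$. Suppose that $\theta_j\in(0,1)$, $\theta_j\to1$, and
$\Lambda:=\liminf_{j\to\infty}\|\cm\|_{Z_j'\to Z_j'}<\infty$, where
$Z_j:=X^{1/\theta_j}$. Then $\|\cm\|_{X'\to X'}\le\Lambda$, and hence the conclusions
of Theorem \ref{thm-main} hold with $p=1$.
\end{corollary}

\begin{proof}
Let $w,\varphi\ge0$ satisfy $\|w\|_{X'}\le1$ and $\|\varphi\|_X\le1$. Fix a positive
function $u$ with $\int_\rn u=1$, and let $w_j:=w^{\theta_j}u^{1-\theta_j}$. By the
H\"older inequality, for any $h\in Z_j$,
$$\int_\rn|h|w_j\le\left(\int_\rn|h|^{1/\theta_j}w\right)^{\theta_j}\le\|h\|_{Z_j}.$$
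Thus, $\|w_j\|_{Z_j'}\le1$. Since also $\|\varphi^{\theta_j}\|_{Z_j}\le1$, we have
$\int_\rn\varphi^{\theta_j}\cm w_j\le\|\cm\|_{Z_j'\to Z_j'}$. As $w_j\to w$ almost
everywhere, the Fatou lemma gives first $\cm w\le\liminf_j\cm w_j$ and then
$\int_\rn\varphi\,\cm w\le\Lambda$.
\end{proof}

\subsection{Morrey Spaces}

For $1\le p\le\alpha<\infty$, the Morrey space $M^\alpha_p(\rn)$ is the ball Banach
function space with the norm
$\|g\|_{M^\alpha_p(\rn)}:=\sup_B|B|^{\frac1\alpha-\frac1p}\|g\|_{L^p(B)}$, the
supremum being taken over all balls. This norm is not absolutely continuous when
$p<\alpha$, and \cite[Theorem 5.1]{D} is accordingly restricted to $C^2$ functions
with compactly supported gradient. For the norm equivalence, Theorem \ref{thm-FS}
removes this restriction directly.

\begin{corollary}
Assume \eqref{range} and let $\alpha\in[p,\infty)$. Then \eqref{formula} holds with
$X:=M^\alpha_p(\rn)$ for any $f\in\dot W^{1,X}(\rn)$, with constants depending only
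on $n$, $p$, $q$, and $\alpha$.
\end{corollary}

\begin{proof}
The lower estimate is Proposition \ref{prop-lower}. For a ball $B$ with concentric
dilates $2^jB$, we have $\cm\one_B\ls\sum_{j\ge0}2^{-jn}\one_{2^jB}$. Hence Theorem
\ref{thm-FS} with $w:=\one_B$ gives
$$\int_B(N_\ld f)^p\ls\sum_{j=0}^\infty2^{-jn}\int_{2^jB}|\nabla f|^p
\le|B|^{1-\frac p\alpha}\|\,|\nabla f|\,\|_X^p\sum_{j=0}^\infty2^{-jnp/\alpha},$$
which is the upper estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev
spaces, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam,
2001, 439--455.

\bibitem{B02} H. Brezis, How to recognize constant functions. A connection with
Sobolev spaces, Russian Math. Surveys 57 (2002), 693--708.

\bibitem{BN} H. Brezis and H.-M. Nguyen, The BBM formula revisited,
arXiv:1606.05518.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of
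functionals representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung, A surprising formula for
Sobolev norms, Proc. Natl. Acad. Sci. USA 118 (2021), e2025254118.

\bibitem{D} F. Dai, X. Lin, D. Yang, W. Yuan and Y. Zhang, Brezis--Van
Schaftingen--Yung formulae in ball Banach function spaces with applications to
fractional Sobolev and Gagliardo--Nirenberg inequalities, arXiv:2109.04638.
(Theorem numbers refer to the version dated August 10, 2022.)

\bibitem{Dmetric} F. Dai, X. Lin, D. Yang, W. Yuan and Y. Zhang, Poincar\'e
inequality meets Brezis--Van Schaftingen--Yung formula on metric measure spaces,
arXiv:2111.09755.

\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math.
93 (1971), 107--115.

\bibitem{GYYZ} M. Geng, D. Yang, W. Yuan and Y. Zhao, Sharp quantitative weighted
estimates for lifted maximal operators with applications, arXiv:2610.33998.

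\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations
of Second Order, Springer, Berlin, 2001.

\bibitem{HLYYZ} P. Hu, Y. Li, D. Yang, W. Yuan and Y. Zhang, Sharp
Brezis--Seeger--Van Schaftingen--Yung formulae for higher-order gradients in ball
Banach function spaces, arXiv:2505.16110.

\bibitem{HYYZ} T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, Weak-type
characterizations of Sobolev and bounded variation spaces on metric measure spaces,
arXiv:2608.24106.

\bibitem{LYYZZ} Y. Li, D. Yang, W. Yuan, Y. Zhang and Y. Zhao, Sharp weighted
Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted) critical
Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt weights,
arXiv:2405.19790.

\bibitem{Maz} V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial
Differential Equations, second edition, Springer, Heidelberg, 2011.

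\bibitem{PSSY} C. P\'erez, A. Seeger, B. Street and P.-L. Yung, Two weight estimates
for difference quotients, arXiv:2606.19288.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball
quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain
potentials, Ann. Inst. Fourier (Grenoble) 45 (1995), 513--546.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton University Press, Princeton, 1970.

\bibitem{Z} A. C. Zaanen, Integration, North-Holland, Amsterdam, 1967.

\bibitem{ZYY} C. Zhu, D. Yang and W. Yuan, Generalized Brezis--Van Schaftingen--Yung
formulae and their applications in ball Banach Sobolev spaces, arXiv:2304.00949.

\end{thebibliography}

\end{document}
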